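\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}[2]{\|#1\|_{(#2)}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\title[Optimal rates for matrices with independent diagonals]{Optimal rates in the semicircle law for matrices with independent diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

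\begin{document}

\begin{abstract}
We study symmetric random matrices whose diagonals are independent and whose entries along a diagonal have covariance $c(\tau)\to0$ at distance $\tau$. Nothing else is assumed about the dependence within a diagonal. If all moments are bounded and $c(\tau)=O(\tau^{-\alpha})$, we show that the Kolmogorov distance to the semicircle law is almost surely at most $n^{-\min(2\alpha,1/2)+o(1)}$ for the empirical eigenvalue distribution, and at most $n^{-\min(2\alpha,3/4)+o(1)}$ for its expectation. Both exponents are optimal for every $\alpha>0$. They follow from a rigidity estimate around a semicircle with random center and radius.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a large symmetric matrix with independent entries follow the semicircle law, as was shown by Wigner \cite{Wig} and Arnold \cite{Arn}. In this classical situation the speed of convergence is known as well. By the rigidity theorem of Erd\H os, Yau and Yin \cite{EYY}, the Kolmogorov distance to the limit is $n^{-1+o(1)}$.

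Friesen and L\"owe \cite{FL} proved that the semicircle law survives, in expectation and almost surely, if only the diagonals are independent and the covariances along a diagonal are absolutely summable. L\"owe \cite{Lo} showed, for ergodic diagonals, that it is enough for the covariances to tend to zero. Without decay other limits occur, as for Toeplitz matrices \cite{BDJ} and for equicorrelated diagonals \cite{FL2}. These results rest on the convergence of each fixed moment and give no rate.

In this paper we determine the optimal exponent in both assertions of the theorem of Friesen and L\"owe, for every polynomial speed of decay. Under their hypotheses the almost sure rate is $n^{-1/2}$ and the rate in expectation is $n^{-3/4}$, up to factors $n^{o(1)}$. These rates persist for covariances decaying as slowly as $\tau^{-1/4}$ and $\tau^{-3/8}$, respectively, and no further. We also locate the source of the error $n^{-1/2}$: it is a random shift and dilation of the whole spectrum. Once these are removed, square summable covariances give the classical precision $n^{-1+o(1)}$ in the bulk.

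Two lines of quantitative work are close to ours. The general theory of sums of independent random matrices of Bandeira, Boedihardjo and van Handel \cite{BBH} and of Brailovskaya and van Handel \cite{BH} applies to our model. Its resolvent estimates lose high powers of the distance to the real axis, so they yield only a small power of $n$ in Kolmogorov distance. Optimal local laws for correlated matrices were proved in \cite{AEK,EKS,AEKS}. They require decay of correlations of all orders. This fails here, and so does rigidity at the classical precision around a deterministic law.

Our proof borrows several ideas. Following the resolvent along characteristics is an established method, see e.g.\ \cite{vSW}. The gain produced by traceless matrices between resolvents is the $\sqrt\eta$-rule of Cipolloni, Erd\H os and Schr\"oder \cite{CES}, which was combined with characteristics in \cite{CEH}. A random correction governed by the trace of the squared matrix is known for sparse matrices \cite{HLY,HK}. In place of a Brownian flow and a comparison argument, we insert whole diagonals at random times.

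Section 2 states the results, and Section 3 proves the upper bounds. Section 4 gives the examples which show that the exponents are optimal.

\section{Main Results}

Let $\mu$ be the semicircle distribution, with density $f(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. Given a real random field $\{a(i,j),1\le i\le j<\infty\}$, put
\[
\X_n(i,j)=\X_n(j,i)=n^{-1/2}a(i,j),\qquad 1\le i\le j\le n .
\]
We work under the following conditions.
\begin{enumerate}
\item[(C1)] $\E a(i,j)=0$, $\E a(i,j)^2=1$, and $\sup_{i,j}\E|a(i,j)|^k<\infty$ for every $k$.
\item[(C2)] The families $\{a(i,i+r),i\ge1\}$, $r\ge0$, are independent.
\item[(C3)] $\E[a(i,j)a(i+\tau,j+\tau)]=c(\tau)$ does not depend on $i,j$. We set $c(-\tau)=c(\tau)$.
\item[(C4$'$)] $c(\tau)\to0$ as $\tau\to\infty$.
\end{enumerate}
The first three are those of \cite{FL}, where the stronger condition $\sum_\tau|c(\tau)|<\infty$ is imposed instead of (C4$'$). The strength of the correlations will be measured by
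\[
\delta_n=\frac1n\sum_{\tau=0}^{n-1}c(\tau)^2\ \ge\ \frac1n .
\]
Let $\mu_n$ be the empirical eigenvalue distribution of $\X_n$, and let $d_K$ be the supremum distance between distribution functions. An event has \emph{overwhelming probability} if, for every $D$, it fails with probability $O(n^{-D})$. Such events occur almost surely for all large $n$.

\begin{theorem}\label{main}
Assume (C1)--(C3) and (C4$'$), and let $\varepsilon>0$. Then, with overwhelming probability,
\[
d_K(\mu_n,\mu)\le n^{\varepsilon}\big(n^{-1/2}+\delta_n\big),
\]
and for all large $n$,
\[
d_K(\E\mu_n,\mu)\le n^{\varepsilon}\big(n^{-3/4}+\delta_n\big).
\]
\end{theorem}

This will be deduced from a finer statement. Let $\bar\lambda_n=\frac1n\tr\X_n$ and $\sigma_n^2=\frac1n\tr\X_n^2-\bar\lambda_n^2$, and let $\widehat\mu_n$ be the semicircle distribution with mean $\bar\lambda_n$ and variance $\sigma_n^2$.

\begin{theorem}\label{rigid}
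Under the same assumptions, with overwhelming probability we have, for all $x\le y$,
\[
\big|\mu_n([x,y])-\widehat\mu_n([x,y])\big|\le n^\varepsilon\big(\Delta(x)+\Delta(y)\big),
\qquad \Delta(x)=\delta_n+\frac1{nf(x)+n^{3/4}} .
\]
\end{theorem}

In particular, the semicircle law holds on all bulk intervals of length at least $n^{\varepsilon}\delta_n$. If $\sum_\tau c(\tau)^2<\infty$, this is the optimal scale $n^{-1+\varepsilon}$.

\begin{theorem}\label{sharp}
Let $\alpha>0$. For every field with (C1)--(C3) and $c(\tau)=O(\tau^{-\alpha})$,
\[
d_K(\mu_n,\mu)\le n^{-\min(2\alpha,1/2)+o(1)}\ \text{ a.s.},\qquad
d_K(\E\mu_n,\mu)\le n^{-\min(2\alpha,3/4)+o(1)} .
\]
Neither exponent can be improved, for any $\alpha$. The exponents $1/2$ and $3/4$ cannot be improved even for uncorrelated entries.
\end{theorem}

\begin{rem}
We do not remove the factors $n^\varepsilon$, so the bounds are informative only when $\delta_n$ is polynomially small. We also do not know whether (C4$'$) can be dropped from Theorem \ref{main}, or whether the edge term $n^{-3/4}$ is needed in Theorem \ref{rigid}.
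\end{rem}

\section{Proof of Theorems \ref{main} and \ref{rigid}}

We build the matrix one diagonal at a time and follow eight families of resolvent expressions along the way. They are collected in a single function $\cN$. While $\cN$ is not too large, deterministic estimates show that it grows slowly, and hence it is unlikely to become large.

Write $\delta=\delta_n$. Fix a small $\epsilon>0$ and a large even integer $p$, and put $g_0=n^\epsilon$ and $g_{j+1}=g_j^\kappa$ for $0\le j\le8$. We write $a\lesssim_jb$ if $a\le g_j^Cb$ for large $n$. Constants in exponents are absolute and independent of $\kappa,\epsilon,p$. Other constants may depend on $p$ and on the field. We take for $\kappa$ an absolute constant so large that $g_j^C=o(g_{j+1}^{1/4})$ for all exponents $C$ that occur. We may assume $\delta\le g_9^{-2}$, since otherwise the theorems are trivial once $g_9^3\le n^\varepsilon$.

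\medskip\noindent\textbf{First step: the covariance.}
Let $\av P=\frac1n\tr P$ and $X=\X_n-\bar\lambda_nI=\sum_{r=0}^{n-1}X_r$, where $X_r$ retains the entries with $|i-j|=r$. The $X_r$ are independent, centered and traceless. With $U_\tau(i,j)=1_{\{i-j=\tau\}}$, define
\[
S[P]=\E[XPX],\qquad T[P]=\sum_{|\tau|<n}c(\tau)\av{PU_{-\tau}}U_\tau,\qquad R=S-T .
\]
These maps are symmetric for the bilinear form $\av{PQ}$, and $T[I]=I$.

Let $N=4n$ and $e_x=n^{-1/2}(e^{2\pi \mathrm{i}jx/N})_{j\le n}$ for $x\in\mathbb Z_N$, so that $\sum_xe_xe_x^*=4I$. We write $P_{xy}=e_x^*Pe_y$. Let $\nn Pq$ be the largest $\ell^q$ norm of a row or column of $(P_{xy})$, and let $\nn vq$ be the $\ell^q$ norm of $(e_x^*v)_x$. The operator norm is $\|P\|$. We will often use
\begin{gather*}
\nn P4^2\le\nn P2\nn P\infty,\qquad \nn{PMQ}\infty\le\nn P2\|M\|\nn Q2,\\
n^{-1}\|P\|^2\le\av{P^*P}\le\nn P2^2\le\sqrt N\nn P4^2 .
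\end{gather*}
With $\Lambda_M(\tau)=(1-|\tau|/M)_+$ and $\chi=2\Lambda_{2n}-\Lambda_n$, which equals $1$ on $[-n,n]$, put
\[
\nu(x)=\frac1N\sum_\tau\chi(\tau)c(\tau)e^{-2\pi\mathrm i\tau x/N},\qquad
\|P\|_\nu=\max_x\Big|\sum_y\nu(x-y)P_{yy}\Big| .
\]

\begin{lemma}\label{cov}
We have $\sum_x|\nu(x)|\le3$ and $\sum_x\nu(x)^2\le2\delta$. Moreover:
\begin{enumerate}
\item[(i)] $\|T[P]\|\le\|P\|_\nu\le3\nn P\infty$ and $|\av{T[P]Q}|\le\|P\|_\nu\nn Q\infty$.
\item[(ii)] $\|R[P]\|\le C\sqrt\delta\nn P2$, and
\[
|\av{R[P]Q}|\le C\sqrt\delta\nn P4\nn Q4,\qquad |\av{R[I]Q}|\le C\sqrt{\delta/n}\,\nn Q2 .
\]
\item[(iii)] $\E|\tr XP|^2\le C\sum_{x,y}|\nu(x-y)||P_{xy}|^2+Cn^{-1}|\tr P|^2$. In particular,
\[
\E|v^*Xw|^2=\E|w^*Xv|^2\le C\sqrt\delta\,\|v\|^2\nn w4^2,\qquad \E|\av{XP}|^2\le Cn^{-1}\nn P\infty^2 .
\]
\item[(iv)] There is $M$, independent of $n$, such that for every $P$
\[
T[P]=\sum_{|\tau|<M}(c\Lambda_M)(\tau)\av{PU_{-\tau}}U_\tau+\frac14\sum_xd_xe_xe_x^*
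\]
with numbers $d_x$ satisfying $\sum_x|d_x|^p\le(100p)^{-p}\sum_x|P_{xx}|^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequences $c\Lambda_n$ and $c\Lambda_{2n}$ are positive definite, which gives the $\ell^1$ bound. Since $c^2$ and $\Lambda_n$ are positive definite, $\sum_\tau\Lambda_n(\tau-a)c(\tau)^2$ is largest at $a=0$, where it is at most $2n\delta$. As $\chi$ is a sum of three translates of $\Lambda_n$, Parseval's identity gives the $\ell^2$ bound.

By (C2) and (C3), $R=R'+R''$, where
\[
R'[P](i,j)=\frac1n\sum_{k+l=i+j}c(i-l)P(k,l),\qquad R''[P]=\E[X_0PX_0]-2\E[D_0PD_0],
\]
and $D_0$ is the main diagonal of $\X_n$. Fourier inversion gives
\[
T[P]=\frac14\sum_{x,y}\nu(x-y)P_{yy}\,e_xe_x^*,\qquad
R'[P]=\frac14\sum_{x,y}\nu(x-y)P_{y,-x}\,e_xe_{-y}^* .
\]
This proves (i). It also proves the first two bounds in (ii) for $R'$, by the Schur test and H\"older's inequality. The map $R''$ is a difference of positive Schur multipliers with entries $O(1/n)$. Its norm is therefore $O(1/n)$ for both the operator and the Hilbert--Schmidt norm, which suffices since $\delta\ge1/n$. The diagonal entries of $R[I]$ are $O(1/n)$, and the others are $0$ or $c((i-j)/2)/n$. Hence $\av{R[I]^2}\le C\delta/n$, which completes (ii).

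By independence of the diagonals,
\[
\E|\tr\X_nP|^2\le\frac2n\sum_{i-j=k-l}c(i-k)P(i,j)\overline{P(k,l)}=\frac12\sum_{x,y}\nu(x-y)|P_{xy}|^2 .
\]
Together with $\E\bar\lambda_n^2\le1/n$, this gives (iii). In (iv), $(d_x)$ is the convolution of $(P_{xx})$ with the kernel obtained from $\nu$ on replacing $c$ by $c(1-\Lambda_M)$. This operator has norm at most $6$ on $\ell^\infty$ and at most $\sup|c(1-\Lambda_M)|$ on $\ell^2$. The latter tends to $0$ as $M\to\infty$ by (C4$'$), and we interpolate.
\end{proof}

\noindent\textbf{Second step: the flow.}
It is convenient to make the law of $X_r$ finitely supported. Draw $n^{C_0}$ independent copies of $X_r$, where $C_0$ is a large absolute constant, and then choose $X_r$ uniformly from this list $\cA_r$. This does not change the law of $X$. By (C1), with overwhelming probability all $A\in\cA_r$ satisfy $\|A\|\le g_0n^{-1/2}$, and the empirical means and covariances of the entries are within $n^{-C_0/3}$ of the true ones. We condition on such lists. The maps $S,T,R$ keep their meaning.

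Let $\cB_r$ consist of the matrices $\sqrt nA/g_0$, $A\in\cA_r$, and, for $r\ge1$, of $(U_r+U_{-r})/2$ and $\mathrm i(U_r-U_{-r})/2$. They are Hermitian, traceless and of norm at most $1$. With independent uniform times $t_r\in[0,1]$, put
\[
H_t=\sum_r1_{\{t_r\le t\}}X_r,
\]
and let $H_t^r$ be this sum without its $r$th term. Below, $H$ denotes a possible value of $H_t$. We call $(t,H)$ \emph{typical} if, for all $B\in\{I\}\cup\bigcup_r\cB_r$, $P\in\{HB,BH\}$ and $|\tau|<n$,
\begin{equation}\label{typ}
\begin{gathered}
\nn P2\le g_0^3,\qquad \nn P4\le g_0^3\delta^{1/4},\qquad \|P\|_\nu\le g_0^3\sqrt\delta,\\
|\av{PU_\tau}|+|\av{H^2}-t|\le g_0^3n^{-1/2},\qquad |\av{HT[H]}|\le g_0^3\delta .
\end{gathered}
\end{equation}

\begin{lemma}\label{typical}
Uniformly in $t$ and $r$, the pairs $(t,H_t)$ and $(t,H_t^r)$ are typical with overwhelming probability.
\end{lemma}

\begin{proof}
We apply Bernstein's inequality to sums over the diagonals. By Lemma \ref{cov}(iii), $|P_{xy}|\le g_0^2(v_{xy}+1/n)^{1/2}$, where $(v_{xy})$ arises from $(|\nu(x-y)|)$ by multiplication on both sides with nonnegative matrices having bounded row and column sums. So the rows and columns of $(v_{xy})$ have $\ell^1$ norm $O(1)$ and $\ell^2$ norm $O(\sqrt\delta)$. This gives the first two bounds.

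Next, $\sum_y\nu(x-y)P_{yy}=\tr HQ$, where $Q$ has trace norm at most $3$ and Hilbert--Schmidt norm $O(\sqrt\delta)$. This sum has variance $O(\delta)$ and terms bounded by $3g_0n^{-1/2}$. At most two of the $X_r$ contribute to $\av{PU_\tau}$. Finally, $\av{H^2}$ and $\sum_\tau|c(\tau)|\av{HU_\tau}^2$ are sums of independent nonnegative terms of size $O(g_0^2/n)$. The first has mean $t+O(1/n)$. The second has mean $O(\delta)$, because $\sum_{|\tau|<n}|c(\tau)|\le2n\sqrt\delta$ and hence $\E\av{HU_\tau}^2\le C\sqrt\delta/n$.
\end{proof}

Spectral parameters are indexed by points $m$ of the upper half of the unit disc. Put
\begin{gather*}
\rho=\im m,\qquad z=-m^{-1}-tm,\qquad s=|m|^{-2}-t,\qquad \eta=\im z=\rho s,\\
h=\frac{\eta}{\rho+s},\qquad k=(n\eta)^{-1/2},\qquad \Psi=(\delta/s+k^2)^{1/2},\qquad \phi=\Psi/\rho .
\end{gather*}
We restrict $m$ to
\[
\cM=\big\{|\re m|+\rho\ge\tfrac1{10},\quad \rho^2(1-|m|)\ge g_9\delta,\quad \rho^3(1-|m|)\ge g_9/n\big\}.
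\]
As $\rho$ and $1-|m|$ are concave, $\cM$ is star-shaped about $\mathrm i/2$. On $\cM$ we have
\[
s_*:=1-t+1/n\le s\le200,\qquad s\asymp(1-t)+(1-|m|),\qquad |1-tm^2|\asymp\rho+s .
\]
Also $\Psi^2s\ge1/n$ and $\phi^2\le2/g_9$. Thus a factor $\phi^{1/2}$ outweighs every loss $g_8^C$.

Let $w_r=1+|c(r)|\rho^{-1/2}$, so that $w_r\le2\rho^{-1/2}$ and $\sum_rw_r^4\le Cn$. We call the elements of $\bigcup_rw_r^{-1}\cB_r$ \emph{admissible}. They satisfy $\|T[B]\|\le2\sqrt\rho$. Observe that $\sup_{r\ge1}|c(r)|<1$. Indeed, $|c(r)|=1$ would force $|c(jr)|=1$ for all $j$, contrary to (C4$'$). The map $T$ annihilates $\cB_0$, maps $\cB_r$ into the span of $U_{\pm r}$, and satisfies $T[U_{\pm r}]=c(r)(1-r/n)U_{\pm r}$. Consequently, for $|\zeta|\le1$ and admissible $B$, the matrices $(1-\zeta T)^{\pm1}B$ are combinations of three admissible matrices with bounded coefficients. Multilinear estimates will be transferred between these matrices without comment.

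Let $G=(H-z)^{-1}$ and $J=\im G=\eta GG^*$. The pairs $(G_i,m_i)$ stand for either $(G,m)$ or $(G^*,\bar m)$. For admissible $B$, put
\[
B_t=(1-tm_1m_2T)B,\qquad V=G_1B_tG_2-m_1m_2B .
\]
We monitor the following quantities, each with a threshold $\Theta$ that is nondecreasing in $t$. Here $B,B',B''$ are admissible, and $m_1=m_2=m$ in $Z_1$ and $Z_3$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{quantity}&\Theta\\\hline
Y_2=G_1BJBG_1^*&g_1/s\\
K=J^{1/2}BJ^{1/2}&g_2\eta^{-1/2}\\
Z_1=\av{GB_t}&g_3\Psi\eta^{1/2}\\
Y_0=G-m+m^2H&g_4\Psi\\
Z_2=\av{VB'_t}&g_5\Psi\\
Y_1=V+m_1m_2(m_1HB+m_2BH)&g_6\Psi\eta^{-1/2}\\
Z_3=\av{GB_tGB'_tGB''_t}-m^3\av{BB'B''}&g_7\Psi\eta^{-1/2}\\
Z_0=(1-tm^2)\av{G-m}-m^3(\av{H^2}-t)&g_8\Psi^2s/h
\end{array}
\]
Let $m$ range over an $n^{-C_0}$-net of $\cM$, and define $\cN(t,H)=\sum_i\pi_i\Phi_i$ with the following summands.
\begin{itemize}
\item For each $F=Z_j/\Theta$ we take $\Phi=(1+|F|^2)^{p/2}$ with weight $1$.
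\item For each $F=(Y_j)_{xy}/\Theta$ we take the same $\Phi$ with weight $\pi_{xy}=1+N1_{\{x=y\}}$.
\item For each $K$ we take $\Phi=1+\av{(K/\Theta)^p}$ with weight $n$, and put $F=\log\Phi$.
\end{itemize}
Since $G=m$ at $(0,0)$, we have $\cN(0,0)\le n^C$. Let $L=g_0^p$. A typical pair $(t,H)$ with $\cN\le16L$ is called \emph{good}. At a good pair,
\begin{equation}\label{apriori}
|Z_j|,\ \nn{Y_j}\infty,\ \|K\|\ \le\ Cg_0\Theta\qquad\text{for all }m\in\cM,
\end{equation}
where the passage from the net to $\cM$ uses only $\eta\ge1/n$.

Let $D$ denote differentiation in $H$, and set
\[
\cL F=\partial_tF+\tfrac12\E\, D^2F[X,X],\qquad \Gamma F=\E|DF[X]|^2 .
\]
In these two definitions $H$ is fixed and $X$ has its original law. Finally, let $\mathcal W_r$ be the set of matrices $aA+a'A'$ with $A,A'\in\cA_r$ and $a,a'\in[-1,1]$.

\begin{lemma}\label{confine}
Suppose that, uniformly over good pairs, over all $F$ above, and over $A,A_1,A_2,A_3\in\cA_r$ and $W\in\mathcal W_r$,
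\begin{enumerate}
\item[(a)] $|DF(H)[A]|=o(1)$, $|D^2F(H+W)[A_1,A_2]|\le\beta_r$ and $|D^3F(H+W)[A_1,A_2,A_3]|\le\gamma_r$, where $\beta_r,\gamma_r$ do not depend on $H$, $\max_r\beta_r=o(1)$ and $\sum_r(\beta_r^2+\gamma_r)=o(1/s_*)$;
\item[(b)] $\Gamma F=o(1/s_*)$;
\item[(c)] $\cL\cN\le\cN/s_*$.
\end{enumerate}
Then $(1,X)$ is good with probability at least $1-n^C/L$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth, concave and nondecreasing, equal to the identity on $[0,L]$ and constant on $[2L,\infty)$, with $|\psi^{(j)}(x)|\le Cx^{1-j}$ for $j\le3$. Put $u=\psi(\cN)$. With independent copies $X_r'$ of $X_r$,
\begin{equation}\label{russo}
\frac d{dt}\E u(t,H_t)=\E\,\partial_tu(t,H_t)+\sum_r\E\big[u(t,H_t^r+X_r')-u(t,H_t^r)\big].
\end{equation}
The derivatives of $u$ of order at most two are bounded by $n^Cu$, with $C$ independent of $C_0$. So the errors in the means and covariances of the lists cost $o(1)\E u$. By Lemma \ref{typical}, atypical pairs cost $o(1)$. We disregard both from now on.

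By (a), at a good pair every $\Phi_i$ changes by a factor $1+o(1)$ when $W\in\mathcal W_r$ is added. If $\cN(H_t)>4L$, it follows that $\cN(H_t^r)\ge2L$ for all $r$. Then the integrand in \eqref{russo} is at most $0=\cL u(H_t)$.

If $\cN(H_t)\le4L$, expand to second order at $H_t^r$ and replace $D^2u(H_t^r)$ by $D^2u(H_t)$. The main terms add up to $\cL u(H_t)$. By concavity and (c), $\cL u\le\psi'(\cN)\cL\cN\le u/s_*$. By the chain rule, (a) and the Cauchy--Schwarz inequality, the third order remainder for the index $r$ is at most
\[
C\sum_i\pi_i\Phi_i\Big(\gamma_{r,i}+\beta_{r,i}^2+|DF_i[X_r']|^2+|DF_i[X_r]|^2\Big),
\]
evaluated at $H_t$. In the last term, move the base point to $H_t^r$, where $\cN\le8L$. There $X_r$ may be replaced by $X_r'$ by independence. Then move back to $H_t$, where now $\cN\le16L$. Each move costs a bounded factor and a further term $C\beta_{r,i}^2$. By (a) and (b), the remainders therefore add up to $o(1/s_*)\E[\cN1_{\{\cN\le16L\}}]$.

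Altogether $\frac d{dt}\E u\le2\E u/s_*+1$. Gronwall's lemma gives $\E u(1,X)\le n^C$, and Markov's inequality finishes the proof.
\end{proof}

\noindent\textbf{Third step: estimates at a good pair.}
Until the last step, $(t,H)$ is a fixed good pair. We write $\cC_\ell$ for any chain $G_0B_1G_1\cdots B_\ell G_\ell$ with admissible $B_i$ and $\ell\le6$.

\begin{lemma}\label{chains}
We have $\nn G2^2\le8/s$. For admissible $B$, the matrix $\widehat B=|G|^{1/2}B|G|^{1/2}$ satisfies $\|\widehat B\|\lesssim_2\eta^{-1/2}$. Furthermore,
\begin{gather*}
\nn{\cC_\ell}2\lesssim_2s^{-1/2}\eta^{-\ell/2},\qquad \nn{\cC_1}\infty\lesssim_2s^{-1/2},\\
\nn{\cC_\ell}\infty+\av{|\cC_\ell|}\lesssim_2\rho\,\eta^{-\ell/2}\quad(\ell\ge2),\\
|\av{G_1B_1\cdots G_\ell B_\ell}|\lesssim_2
\begin{cases}s^{-1/2},&\ell=3,\\ \rho\,\eta^{1-\ell/2},&\ell\ge4.\end{cases}
\end{gather*}
For $W\in\mathcal W_r$ we have $(H+W-z)^{-1}=|G|^{1/2}O|G|^{1/2}$ with $\|O\|\le2$, and the displayed bounds also hold for the resolvents of $H+W$.
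\end{lemma}

\begin{proof}
By \eqref{typ} and \eqref{apriori}, $J_{xx}=\rho-\im(m^2)H_{xx}+o(\rho)\le2\rho$. This is the first claim.

Let $\eta\le y\le1$. On the segment $m'=(1-\lambda)m+\lambda\mathrm i/2$ there is a point with $\eta'=y$, where primes refer to $m'$. We have $\rho'\ge\max(\rho,\lambda)/2$ and $s'\ge\max(s,\lambda)/C$. Hence
\[
|z'-z|\le C\lambda|1-tmm'|\le C\min(\rho',s')(\rho'+s')\le Cy ,
\]
and $B$ is a bounded multiple of a matrix admissible at $m'$.

For $y=2^j\eta<1$, let $Q_y$ be the spectral projection of $H$ onto $[\re z-y,\re z+y]$. For the first such $y\ge1$ let $Q_y=I$. Let $P_y=Q_y-Q_{y/2}$, with $Q_{\eta/2}=0$. Then $|G|P_y\le2/y$, and $Q_y\le CyJ'$ if $y<1$. The bounds for $K'$ and $J'_{xx}$ give
\[
\|Q_yBQ_y\|\lesssim_2\sqrt y,\qquad \av{Q_y}\le\max_x(Q_y)_{xx}\le C\min(y,y^2/s),
\]
and these inequalities are trivial for the last $y$. Thus, for $y_1\le y_2$, the block $P_{y_1}\widehat BP_{y_2}$ has norm $\lesssim_2y_1^{-1/2}$ and rank at most $Cn\min(y_1,y_1^2/s)$. Summing over $O(\log^2n)$ blocks,
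\begin{equation}\label{hat}
\|\widehat B\|\lesssim_2\eta^{-1/2},\qquad \av{\widehat B^2}\lesssim_21,\qquad \av{\widehat B^4}\lesssim_21/s,\qquad \||G|^{1/2}e_x\|\lesssim_01 .
\end{equation}
From $G=G'+(z-z')G'G$ and the bound for $Y_2'$ we get
\[
\|J'^{1/2}BGe_x\|\le\|J'^{1/2}BG'e_x\|+C\sqrt y\,\|K'\|\|Ge_x\|\lesssim_2s^{-1/2},
\]
and likewise for $G^*$. As $|G|P_y\le CJ'$ for $y<1$, and $|G|P_y\le2$ for the last $y$,
\begin{equation}\label{end}
\||G|^{1/2}BG_1e_x\|\lesssim_2s^{-1/2} .
\end{equation}
Now write each inner resolvent as $|G|^{1/2}O|G|^{1/2}$ with $O$ unitary. The bounds for closed chains follow from \eqref{hat} and H\"older's inequality. For open chains use \eqref{end} at one or both ends, together with \eqref{hat} and $\|G\|\le1/\eta$. For $\av{|\cC_\ell|}$ use the mean square of \eqref{end} over $x$.

Finally, $\|\widehat W\|\lesssim_2w_rk\le2\phi$, so a Neumann series gives the representation of $\widetilde G=(H+W-z)^{-1}$. The identity $\widetilde G=G-\widetilde GWG$ and its analogue for the adjoints extend \eqref{end} to $\widetilde G$ in place of $G_1$. The same arguments then apply.
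\end{proof}

Define
\[
\cE=S[G]-m=T[G-m]+R[G],\qquad \cD=S[G_1B_tG_2]-m_1m_2T[B]=T[V]+R[G_1B_tG_2].
\]
Split $G-m$ and $V$ into $Y_0$ and $Y_1$ and the terms linear in $H$. Then \eqref{typ}, \eqref{apriori} and Lemmas \ref{cov} and \ref{chains} yield
\begin{align}
\|G-m\|_\nu+\|\cE\|&\lesssim_4\Psi,& \|V\|_\nu+\|\cD\|&\lesssim_6\Psi\eta^{-1/2},\label{ED}\\
\sqrt\delta\nn{G-m}4^2&\lesssim_0g_4\Psi^2,&\sqrt\delta\nn V4^2&\lesssim_2g_6\Psi^2/\eta .\label{four}
\end{align}
Since $\Psi\eta^{-1/2}=\phi\sqrt{\rho/s}$, $\delta^{1/4}\le C\phi^{1/2}\sqrt{\rho/s}$ and $\|T[B]\|\le2\sqrt\rho$, we also obtain
\begin{equation}\label{C1}
\nn V\infty\lesssim_6\phi^{1/2}\sqrt{\rho/s},\qquad \|S[\cC_1]\|\le C\sqrt{\rho/s},\qquad \sqrt\delta\nn{\cC_1}4^2\le C\Psi/s .
\end{equation}

We will differentiate such bounds in $m$ by the following rule. Let $\varphi$ be one of our expressions that is analytic in $m$, with all matrices other than $G$ held fixed. On a disc of radius $h/C$ about $m\in\cM$, the numbers $\rho$ and $s$ vary by bounded factors and $\varphi$ is bounded by $n^C$. On the disc of half this radius, $\varphi$ therefore agrees with a Taylor polynomial of degree $O(\log n)$ up to any prescribed power of $1/n$. The set $\cM$ contains a segment of length comparable to $h$ that starts at $m$. Markov's inequality for polynomials on this segment shows that
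\begin{equation}\label{rule}
\text{applying $\partial_m$ costs a factor $Ch^{-1}\log^2n$, and $\partial_z$ a factor $C\eta^{-1}\log^2n$.}
\end{equation}
Here we used $(1-tm^2)\partial_z=m^2\partial_m$. By duality the rule holds in any norm. In particular, it applies to
\[
V_0:=(1-tm^2)G^2-m^2=m^2\partial_m(G-m)=m^2\partial_mY_0-2m^3H .
\]

\medskip\noindent\textbf{Fourth step: the hypotheses of Lemma \ref{confine}.}
We check them in turn, with $s$ in place of $s_*\le s$ for each summand. Recall that $A\in\cA_r$ is $g_0w_rn^{-1/2}$ times an admissible matrix.

\begin{lemma}\label{lema}
Hypothesis (a) holds.
\end{lemma}

\begin{proof}
Let $Q$ be an entry of $Y_j$, $j=0,1,2$, and $a=\eta^{-j/2}$; or let $Q=Z_j$, $j=1,2,3$, and $a=\eta^{1-j/2}$. In all six cases $ak\le\Theta/g_3$. Each derivative lengthens a chain by one, so Lemma \ref{chains} gives
\[
|DQ|\lesssim_2ak,\qquad |D^2Q|\lesssim_2a\sqrt\rho\,(w_rk)^2,\qquad |D^3Q|\lesssim_2a\rho\,(w_rk)^3 .
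\]
The one case not covered by that lemma is $DZ_1[A]=-\av{GAGB_t}$. Here the bound for $Z_2$ gives $|DZ_1[A]|\lesssim_0n^{-1/2}(1+g_5w_r\Psi)\le2ak$. Since $n\rho k^2=1/s$, $\sum_rw_r^4\le Cn$ and $\sqrt\rho\,w_r^2k\le4\phi$, (a) follows for these quantities.

Next consider $\av{K^p}=\av{(JB)^p}$ at $H+W$. A derivative of order $l\le3$ of $J$ has the form $|G|^{1/2}O|G|^{1/2}$ with $\|O\|\lesssim_2(w_rk)^l$, and $J(H+W)\le2|G|$. In a derivative of order $j\le3$ of $\av{(JB)^p}$, at most $2j$ factors $B$ are adjacent to a differentiated factor. Bound these using $\|\widehat B\|\lesssim_2\Theta$, and apply H\"older's inequality to the remaining factors $K$. This gives $|D^j\Phi|\lesssim_2(w_rk)^j\Phi$, and hence $|D^jF|\lesssim_2(w_rk)^j$. That suffices, as $w_rk\le2\phi$ and $nk^3\le\phi/s$.

For $Z_0$ we have the identities
\begin{align*}
DZ_0[A]&=-m^2\partial_m\av{GA}-2m^3\av{HA},\\
D^2Z_0[A_1,A_2]&=m^2\partial_m\big(\av{GA_1GA_2}-m^2\av{A_1A_2}\big),\\
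D^3Z_0[A_1,A_2,A_3]&=-m^2\partial_m\big(\av{GA_1GA_2GA_3}+\av{GA_1GA_3GA_2}\big).
\end{align*}
Here $|\av{HA}|\le g_0^2/n$ and $\|(1-tm^2T)^{-1}A-A\|\le C|c(r)|\|A\|$. Moreover, a product of three matrices supported on $|i-j|=r$ is traceless if $r\ne0$. So the bounds for $Z_1,Z_2,Z_3$ and \eqref{rule} give, at $H$,
\[
|DZ_0|\lesssim_3\frac{\Psi^2s}h,\qquad
|D^2Z_0|\lesssim_5\frac{w_r^2\Psi+|c(r)|}{nh},\qquad
|D^3Z_0|\lesssim_7\frac{w_r^3k\Psi+n^{-1/2}1_{\{r=0\}}}{nh}.
\]
The last two bounds extend to $H+W$, because Lemma \ref{chains} gives $|D^jZ_0|\lesssim_2\rho w_r^jk^{j-2}/(nh)$ there for $j=3,4$, and $\rho w_r\le2$. Now (a) follows from $\sum_rc(r)^2=n\delta\le Cn\Psi^2$ and $\Psi^2s\ge1/n$.
\end{proof}

\begin{lemma}\label{lemb}
Hypothesis (b) holds.
\end{lemma}

\begin{proof}
We use Lemma \ref{cov}(iii) throughout. For $j=1,2,3$, $DZ_j[X]$ is a sum of terms $\av{X\cC_j}$. Hence $\Gamma Z_j\lesssim_2\rho\eta^{-j}/n=a^2k^2/s$, with $a$ as in the preceding proof. Also $DZ_0[X]=-m^2\av{X\partial_mY_0}$, so that $\Gamma Z_0\lesssim_4\Psi^2/(nh^2)\le(\Psi^2s/h)^2/s$.

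The linear terms in $Y_0$ and $Y_1$ were chosen so that, with $\cC_1=G_1B_tG_2$,
\begin{align*}
-DY_0[X]&=(G-m)XG+mX(G-m),\\
-DY_1[X]&=(G_1-m_1)X\cC_1+\cC_1X(G_2-m_2)+m_1XV+m_2VX .
\end{align*}
By \eqref{four} we get, entrywise, $\Gamma Y_0\lesssim_0g_4\Psi^2/s$ and $\Gamma Y_1\lesssim_4g_6\Psi^2/(\eta s)$. The derivative of $Y_2$ consists of terms $\cC_0X\cC_2$, $\cC_2X\cC_0$ and $\cC_1X\cC_1$. So, by \eqref{C1},
\[
\Gamma Y_2\le C\sqrt\delta\big(\nn{\cC_0}2^2\nn{\cC_2}2\nn{\cC_2}\infty+\nn{\cC_1}2^2\nn{\cC_1}4^2\big)\lesssim_2\phi/s^3 .
\]
Each of these bounds is $o(\Theta^2/s)$.

Finally, $DJ[X]=-JXG-G^*XJ$. If $\lambda_j$ and $u_j$ are the eigenvalues and unit eigenvectors of $K$, then
\[
D\av{K^p}[X]=-\frac{2p}n\sum_j\lambda_j^{p-2}\re(\tilde v_j^*Xv_j),\qquad v_j=GBJ^{1/2}u_j,\quad \tilde v_j=JBJ^{1/2}u_j .
\]
Both vectors have norm at most $\eta^{-1/2}\|K\|\lesssim_21/\eta$, and $\nn{v_j}\infty\lesssim_1s^{-1/2}$ by the bound for $Y_2$. Thus $\E|\tilde v_j^*Xv_j|^2\lesssim_2\Psi\eta^{-3}\le\Theta^4\phi/s$. Minkowski's inequality yields $\Gamma\log\Phi\lesssim_2\phi/s$.
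\end{proof}

\begin{lemma}\label{lemc}
Hypothesis (c) holds.
\end{lemma}

\begin{proof}
The time derivatives of the thresholds contribute nonpositive terms, which we drop. For the summands $(1+|F|^2)^{p/2}$, Lemma \ref{lemb} gives
\begin{equation}\label{LPhi}
\cL\Phi\le p\,\Phi^{1-1/p}\,|\cL(\Theta F)|/\Theta+o(1/s)\Phi .
\end{equation}
We have $\cL G=G\cE G$; write $\cE_i=S[G_i]-m_i$. Applied to a chain with fixed matrices $B_i$, the operator $\cL$ produces the terms in which one $G_i$ is replaced by $G_i\cE_iG_i$, together with
\[
\sum_{i<j}G_0\cdots G_i\,S[G_i\cdots G_j]\,G_j\cdots G_\ell .
\]

\emph{The traces $Z_j$.} Let $\cC_1=G_1B_tG_2$, $\cC_1'=G_2B'_tG_1$ and $V'=\cC_1'-m_1m_2B'$. Using $\partial_tB_t=-m_1m_2T[B]$ and the symmetry of $T$ and $R$, we find
\begin{align*}
\cL Z_1&=\av{T[G-m]V}+\av{R[G-m]\cC_1}+m\av{R[I]\cC_1},\\
\cL Z_2&=\av{T[V]V'}+\av{R[\cC_1]\cC_1'}+\text{two terms }\av{\cE_i\cC_2},\\
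\cL Z_3&=\text{three terms }\av{\cE\cC_3}+\text{three terms }\av{\cD\cC_2},\\
\cL Z_0&=\av{T[G-m]V_0}+\av{R[G-m]V_0}+\av{R[I](mV_0+m^2G-m^3)} .
\end{align*}
Lemmas \ref{cov} and \ref{chains} and \eqref{ED}--\eqref{C1} now give
\[
|\cL Z_1|\lesssim_6\phi^{1/2}\Psi\sqrt\eta/s,\qquad |\cL Z_2|\lesssim_4\Psi/s,\qquad |\cL Z_3|\lesssim_6\Psi\eta^{-1/2}/s .
\]
For $Z_0$ write
\[
\av{T[G-m]V_0}=m^2\av{T[G-m]\partial_mY_0}-2m^3\av{T[H]Y_0}+2m^5\av{T[H]H}.
\]
With \eqref{typ} and \eqref{rule} we obtain $|\cL Z_0|\lesssim_4\Psi^2/h$. So $\cL Z_j=o(\Theta/s)$ in all four cases.

\emph{The matrices $Y_j$.} Take $G_1=G_2=G$ for $Y_0$, and $G_2=G_1^*$ for $Y_2$. We claim that each $Y=Y_j$ satisfies
\begin{equation}\label{claim}
\nn{\cL Y-G_1T[Y]G_2}\infty=o(\Theta/s),\qquad \max_{|\tau|<M}|\av{YU_\tau}|=o(\Theta).
\end{equation}

For $Y_0$ the difference equals $G(R[G]-m^2T[H])G$, whose entries are $\lesssim_0\Psi/s$. For $\tau\ne0$, the bound for $Z_1$ and \eqref{typ} give $|\av{Y_0U_\tau}|\lesssim_3w_{|\tau|}\Psi\sqrt\eta+n^{-1/2}\le C\Psi$. For $\tau=0$ we have
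\[
|\av{Y_0}|\le C\frac{|Z_0|+|\av{H^2}-t|}{\rho+s}\lesssim_0g_8\phi\Psi+k\le2\Psi .
\]

For $Y_1$ we have $\cL Y_1=G_1\cD G_2+G_1\cE_1\cC_1+\cC_1\cE_2G_2$ and $\|\cD-T[Y_1]\|\lesssim_2\Psi\eta^{-1/2}$. So the difference has entries $\lesssim_4\Psi\eta^{-1/2}/s$. For $\tau\neq0$, the bound for $Z_2$ gives $|\av{VU_\tau}|\lesssim_5w_{|\tau|}\Psi\le C\Psi\eta^{-1/2}$. Next, $\av V=\av{G_2G_1B_t}$, and $G_2G_1$ is $J/\eta$, $\partial_zG$ or $(\partial_zG)^*$. The bound for $Z_1$ and \eqref{rule} give $|\av V|\lesssim_3\Psi\eta^{-1/2}$. The terms linear in $H$ are covered by \eqref{typ}.

For $Y_2$, the term $G_1R[Y_2]G_1^*$ and the terms containing $\cE_i$ have entries $\lesssim_4\phi/s^2$. The other terms have the form $\cC_0S[\cC_1]\cC_1$ or $\cC_1S[\cC_1]\cC_0$. Since $GG^*=J/\eta$, the bound for $Y_2$ gives $\nn{\cC_1}2^2\lesssim_0g_1/(\eta s)$. By \eqref{C1}, these terms are therefore $\lesssim_0g_1^{1/2}/s^2$. As $Y_2\ge0$, we have $|\av{Y_2U_\tau}|\le\av{Y_2}=\av{JBJB}/\eta$. The function $\varphi(\zeta)=\zeta\av{((1-t\zeta T)^{-1}B)B}$ has a bounded derivative on the unit disc, and the bound for $Z_2$ gives
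\[
\av{JBJB}=\tfrac12\re\big(\varphi(|m|^2)-\varphi(m^2)\big)+o(\rho)\le C\rho .
\]
So $|\av{Y_2U_\tau}|\le C/s$, and \eqref{claim} is proved.

By \eqref{claim} and Lemma \ref{cov}(iv) with $P=Y$,
\[
(\cL Y)_{xy}=E_{xy}+o(\Theta/s),\qquad E_{xy}=\frac14\sum_u(G_1)_{xu}\,d_u\,(G_2)_{uy} .
\]
For fixed $y-x$, the kernel acting on $(d_u)$ has absolute row and column sums at most $2/s$. The Schur test gives
\[
\sum_{x,y}\pi_{xy}|E_{xy}|^p\le2N\Big(\frac2s\Big)^p\sum_u|d_u|^p\le\frac{2}{(50ps)^p}\sum_{x,y}\pi_{xy}|Y_{xy}|^p .
\]
By \eqref{LPhi} and H\"older's inequality, the sum of the summands belonging to $Y$ satisfies (c).

\emph{The matrix $K$.} Write $G=\eta^{-1/2}J^{1/2}O$, where $O$ is unitary and commutes with $J$, and put
\[
\Omega=J^{-1/2}DJ[X]J^{-1/2}=-\eta^{-1/2}\big(J^{1/2}XO+O^*XJ^{1/2}\big).
\]
Then
\[
\cL\av{K^p}=p\av{K^pJ^{-1/2}(\cL J)J^{-1/2}}+\frac p2\sum_{j=1}^{p-1}\E\av{\Omega K^j\Omega K^{p-j}} .
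\]
Since $\cL J=J\cE G+G^*(\im\cE)G+G^*\cE^*J$, the first term is at most $3p\|\cE\|\eta^{-1}\av{K^p}=o(1/s)\av{K^p}$. For $2\le j\le p-2$ we have $|\av{\Omega K^j\Omega K^{p-j}}|\le\av{\Omega K^2\Omega K^{p-2}}$, by the inequality of weighted means in an eigenbasis of $K$. It remains to treat $j=1,2$. Expanding $\Omega$ and using $\|J\|\le1/\eta$, we get
\begin{align*}
\|\E\,\Omega K\Omega\|&\le C\eta^{-1}\max\|S[G_1BG_2]\|\le C\eta^{-1/2}/s=o(\Theta/s),\\
\|\E\,\Omega K^2\Omega\|&\le C\eta^{-1}\max\|S[G_1BJBG_2]\|\lesssim_1\eta^{-1}/s,
\end{align*}
and the latter bound is $o(\Theta^2/s)$. In the second line, the part $T$ of $S$ is controlled by the bound for $Y_2$ and the Cauchy--Schwarz inequality, while the part $R$ is $\lesssim_2\phi/s$. Hence $\cL\Phi\le o(1/s)\Phi$.
\end{proof}

\noindent\textbf{Last step: counting eigenvalues.}
Since $p$ is arbitrary, Lemmas \ref{confine} and \ref{lema}--\ref{lemc} show that \eqref{apriori} holds for $Z_0$ at $(1,X)$ with overwhelming probability. At $t=1$, the number $m$ is the Stieltjes transform of $\mu$ at $z$, and $\av{X^2}=\sigma_n^2$.

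Let $m_v(z)$ be the Stieltjes transform of the centered semicircle law of variance $v$. Then $\partial_vm_v=m^3/(1-m^2)$ at $v=1$, and $|\partial_v^2m_v|\le C|z^2-4v|^{-3/2}$. On $\cM$ we have $|z^2-4|\asymp(\rho+s)^2\ge(g_9/n)^{1/2}$, whereas $|\sigma_n^2-1|\lesssim_0n^{-1/2}$. Taylor's formula thus turns the bound for $Z_0$ into
\begin{equation}\label{local}
|\av G-m_{\sigma_n^2}(z)|\lesssim_8\frac{\Psi^2}\rho+\frac1{n(\rho+s)^3}\le\frac2\eta\Big(\delta+\frac1{n\rho}\Big),\qquad m\in\cM .
\end{equation}

The points with $f(x)^3\ge g_9^2\Delta(x)$ form an interval $[-x_*,x_*]$; if there are none, the theorems are trivial. On this interval $\Delta(x)\asymp\delta+1/(nf(x))$, and we put $\eta_x=g_9^2\Delta(x)/f(x)$. For $z=x+\mathrm iy$ with $|x|<2$ and $0<y\le1$ one has $\rho\asymp f(x)+\sqrt y$. So for $|x|\le x_*$ and $\eta_x\le y\le1$, the estimate \eqref{local} applies and gives an error of at most $g_9\Delta(x)/y$. For $y=1$ it gives at most $g_9\delta$.

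For a probability measure $\omega$ with Stieltjes transform $m_\omega$, put
\[
F_\omega(x)=\int\Big(\frac12+\frac1\pi\arctan\frac{x-\lambda}{\eta_x}\Big)\omega(d\lambda).
\]
Then $\pi(F_\omega(x_2)-F_\omega(x_1))$ is the imaginary part of the integral of $m_\omega$ along the polygon through $x_1+\mathrm i\eta_{x_1}$, $x_1+\mathrm i$, $x_2+\mathrm i$, $x_2+\mathrm i\eta_{x_2}$. Also, $\arctan(1/u)=(u+O(1))/(1+u^2)$ implies
\[
F_\omega(x)-\omega((-\infty,x])=\frac{\eta_x}\pi\re m_\omega(x+\mathrm i\eta_x)+O\big(\eta_x\im m_\omega(x+\mathrm i\eta_x)\big),
\]
and the same holds for the open half-line. Apply both facts to the spectral distribution of $X$ and to the centered semicircle law of variance $\sigma_n^2$. For $[x_1,x_2]\subset[-x_*,x_*]$, the two masses differ by at most $Cg_9^2(\Delta(x_1)+\Delta(x_2))$.

In particular, both measures give mass $O(g_9^2\Delta(x_*))$ to the complement of $[-x_*,x_*]$. Since $\Delta\ge\Delta(x_*)$ there, the estimate holds for all intervals. Finally, $|\bar\lambda_n|\le g_0n^{-1/2}$ with overwhelming probability, and then $\Delta(x-\bar\lambda_n)\lesssim_0\Delta(x)$. Choosing $\epsilon$ with $g_9^3\le n^\varepsilon$ proves Theorem \ref{rigid}.

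It follows that $d_K(\mu_n,\widehat\mu_n)\le2n^\varepsilon(\delta+n^{-3/4})$ with overwhelming probability. The first part of Theorem \ref{main} results from $d_K(\widehat\mu_n,\mu)\le C(|\bar\lambda_n|+|\sigma_n^2-1|)$. For the second part, note that $(b,v)\mapsto\mu((-\infty,(x-b)/\sqrt v])$ has a bounded, $\frac12$-H\"older continuous gradient near $(0,1)$, uniformly in $x$. By (C1) and (C2),
\[
\E\bar\lambda_n=0,\qquad \E\sigma_n^2=1+O(1/n),\qquad \E\bar\lambda_n^2+\E(\sigma_n^2-1)^2=O(1/n).
\]
A first order expansion gives $d_K(\E\widehat\mu_n,\mu)=O(n^{-3/4})$. As $\varepsilon$ is arbitrary, Theorem \ref{main} is proved. \qed

\section{Examples}

If $c(\tau)=O(\tau^{-\alpha})$, then $\delta_n\le n^{-\min(2\alpha,1)+o(1)}$. So the upper bounds of Theorem \ref{sharp} follow from Theorem \ref{main}. The two examples below prove their optimality.

For even $j$, $b\ge2$ and any probability measure $\omega$, integration by parts gives
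\begin{equation}\label{mom}
\Big|\int x^j\,d(\omega-\mu)\Big|\le2b^jd_K(\omega,\mu)+\int_{|x|>b}x^j\,d\omega .
\end{equation}
Under (C1) and (C2) we have $\sup_n\E\av{\X_n^{2l}}<\infty$ for every $l$. Indeed, as in \cite[Section 3]{FL}, only closed walks using at most $l$ diagonals contribute, and there are $O(n^{l+1})$ of them. For fixed $j$ and $b=n^\varepsilon$, the last term in \eqref{mom} is thus at most $n^{-D}$ for any given $D$. This holds for $\omega=\E\mu_n$ when $n$ is large, and for $\omega=\mu_n$ with probability tending to one.

\subsection{Gaussian processes with long memory}
Let the diagonals be independent stationary Gaussian processes with $c(\tau)=(1+|\tau|)^{-\alpha}$, which is a covariance by P\'olya's criterion. All terms in Wick's formula for $\E\av{\X_n^4}$ are nonnegative, and each of the two non-crossing pairings contributes at least $1$. For the crossing pairing, keep the closed walks through $i,\ i+r,\ i+r+r',\ i+r'$ with $1\le i,r,r'\le n/3$. Each has weight $c(r)c(r')\ge n^{-2\alpha}$. Hence
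\[
\E\av{\X_n^4}\ge2+n^{-2\alpha}/C ,
\]
and \eqref{mom} gives $d_K(\E\mu_n,\mu)\ge n^{-2\alpha-o(1)}$.

With an independent copy $\X_n'$, the Gaussian Poincar\'e inequality gives
\[
\operatorname{Var}\av{\X_n^4}\le16\,\E\av{\X_n'\X_n^3}^2\le Cn^{-1}\E\av{\X_n^6}\le C/n .
\]
For $\alpha<1/4$ and any $\varepsilon>0$, we therefore also have $d_K(\mu_n,\mu)\ge n^{-2\alpha-\varepsilon}$ with probability tending to one.

\subsection{Randomly deleted diagonals}
Let $a(i,j)=\sqrt2\,\xi_{j-i}\,\zeta(i,j)$, where the $\xi_r$ are uniform on $\{0,1\}$, the $\zeta(i,j)$ are standard Gaussian, and all are independent. The entries are uncorrelated, so this field satisfies the hypotheses of \cite{FL}, and those of Theorem \ref{sharp} for every $\alpha$. By the central limit theorem, $\sqrt n(\av{\X_n^2}-1)$ has a nondegenerate Gaussian limit. By \eqref{mom}, $d_K(\mu_n,\mu)\ge n^{-1/2-\varepsilon}$ with probability tending to one.

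For the expected distribution we need moments of growing order. Apply Wick's formula to $\E\av{\X_n^{2j}}$ conditionally on $(\xi_r)$. Keep only the non-crossing pairings, whose number is the Catalan number $C_j$, and the walks around the associated trees. The contribution of such a tree is obtained by labeling its $j+1$ vertices independently and uniformly in $\{1,\dots,n\}$. If $l_r$ of its edges fall on the $r$th diagonal, its weight is
\[
\prod_{r:\,l_r\ge1}2^{l_r-1}\ge1+\sum_r\binom{l_r}2 .
\]
For two given edges, the indices of their diagonals are i.i.d., conditionally on the common vertex if there is one. They thus coincide with probability at least $1/n$. It follows that
\begin{equation}\label{low}
\E\av{\X_n^{2j}}-C_j\ge\frac{C_j}n\binom j2\ge\frac{4^j\sqrt j}{Cn},\qquad j\ge2 .
\end{equation}

To control the tail we use \cite[Proposition 2.1]{BvH}. It concerns a symmetric matrix $Y$ with independent centered Gaussian entries of variance at most $1$, and states that $\E\av{Y^{2l}}\le q^{-1}\E\tr W_q^{2l}$. Here $W_q$ is the symmetric $q\times q$ matrix with independent standard Gaussian entries, and $q-l$ is the largest row sum of the variances, rounded up.

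Apply this to $\sqrt{n/2}\,\X_n$ given $(\xi_r)$, with $l=\lceil\sqrt n\rceil$. Then $q\le q':=\lceil n/2+2\Sigma\rceil+l+1$, where $\Sigma=\max_{i<n}|\sum_{r\le i}(\xi_r-\frac12)|$. The standard estimate $\mathbb P(\|W_{q'}\|>2\sqrt{q'}+u)\le2e^{-u^2/4}$ gives $\E\|W_q\|^{2l}\le\E\|W_{q'}\|^{2l}\le C(4q')^l$. By Hoeffding's maximal inequality,
\[
\E\av{\X_n^{2l}}\le C4^l\,\E e^{C\Sigma/\sqrt n}\le C4^l .
\]
Now use \eqref{mom} with the exponent $2j$, where $j=\lfloor\sqrt n/\log^2n\rfloor$, and with $b=2+n^{-1/2}\log^2n$. Then $b^{2j}\le C4^j$, and the tail term is at most $Cb^{2j-2l}4^l\le4^jn^{-2}$ for large $n$. Comparison with \eqref{low} gives
\[
d_K(\E\mu_n,\mu)\ge\frac{n^{-3/4}}{C\log n}.
\]
This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
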